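\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title{Bernstein inequality and polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Val}{\mathcal{V}}
\newcommand{\Leaf}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\VA}{\operatorname{V}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newtheorem{Thm}{Theorem}[section]
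\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}
\begin{abstract}
We give a short algebraic proof of Losev's results on the Bernstein inequality
for filtered algebras with finitely many symplectic leaves. The proof covers all
simple holonomic modules, and all finitely generated modules when the regular
bimodule has finite length. It needs no assumption on fundamental groups. The main idea is
to evaluate the polynomial identities of matrices on a slice algebra. One case of
Losev's statement is not recovered: non-holonomic simple modules over an algebra
whose regular bimodule has infinite length. An example shows that the original
argument is itself incomplete for non-holonomic modules.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Bernstein inequality}
A nonzero module over a Weyl algebra has at least half the Gelfand--Kirillov
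dimension of the algebra. This is Bernstein's inequality, and the modules for
which it is an equality are called holonomic. For an algebra that is not simple,
one compares a module with the quotient of the algebra by its annihilator.
Losev, \cite{L1}, studied this comparison for quantizations of Poisson varieties
with finitely many leaves. The difficulty is to exclude that the
associated variety of a module lies in the boundary of the variety of its
annihilator. We do this by constructing an explicit ideal inside the annihilator.

\subsection{Algebras of interest}\label{SS_alg}
We work over $\C$, in the general setting of \cite[Section 2.1]{L1}. Thus
$\A=\bigcup_{i\geqslant0}\A_{\leqslant i}$ is a filtered algebra, the center $C$
of $A:=\gr\A$ is finitely generated, and $A$ is a finite $C$-module (the last
condition is implicit in \cite{L1}). For a fixed $d>0$, each $c\in C_i$ is required
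to have a lift $\iota(c)\in\A_{\leqslant i}$ with
$[\iota(c),\A_{\leqslant j}]\subset\A_{\leqslant i+j-d}$ for all $j$. This makes $C$ a
Poisson algebra. We require the variety $X$ defined by $C$ to be a finite union
of symplectic leaves. The basic case is $A=C$.

For a finitely generated $\A$-module $M$, let $\VA(M)\subset X$ be the support of
$\gr M$ for a good filtration. One calls $M$ {\it holonomic} if $\VA(M)$ meets
every leaf in an isotropic subvariety.

\subsection{Main results}
Let $M$ be a nonzero finitely generated $\A$-module with annihilator $\I$.

\begin{Thm}\label{Thm:ineq}
\begin{enumerate}
\item Let $M$ be simple. Assume that $M$ is holonomic or that the bimodule $\A$
has finite length. Then $\VA(\A/\I)=\overline\Leaf$ for a leaf $\Leaf$, every
irreducible component of $\VA(M)$ meets $\Leaf$, and $\VA(M)\cap\Leaf$ is
coisotropic in $\Leaf$. In particular, $2\dim\VA(M)\geqslant\dim\VA(\A/\I)$.
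\item If the bimodule $\A$ has finite length, this inequality holds for every $M$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{Thm:eq}
Let $M$ be holonomic.
\begin{enumerate}
\item If $M$ is simple, all components of $\VA(M)$ have dimension
$\frac12\dim\VA(\A/\I)$.
\item If the bimodule $\A$ has finite length, then so does $M$, and
$2\dim\VA(M)=\dim\VA(\A/\I)$.
\end{enumerate}
\end{Thm}

These statements contain Theorems 1.1(2) and 1.2 of \cite{L1}, and they drop the
hypothesis made there that the leaves have finite algebraic fundamental groups.

{\it We fall short of \cite[Theorem 1.1]{L1} in one respect.} Its parts (1) and
(3) are asserted for all simple modules. We do not prove them when $M$ is
not holonomic and, at the same time, the bimodule $\A$ has infinite length.
Section \ref{SS_example} explains why the argument in \cite{L1} does not settle this
case either; see also the related question in \cite[Section 7]{B}. We know no
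algebra as in Section \ref{SS_alg} whose regular bimodule has infinite length.
The length is finite for quantized symplectic resolutions and quantum Hamiltonian
reductions, \cite[Theorem 1.3]{L1}, and for all symplectic reflection algebras with $t=1$,
\cite[Theorem 1.4]{L3}. We neither use nor reprove these two results.

\subsection{Method and earlier work}
Near a point of a leaf $\Leaf$, the algebra $\A$ splits into a Weyl algebra and a
slice algebra. At a general point of its support, a holonomic module is free, of
some rank $r$, over a commutative subalgebra of the Weyl factor. So the slice
algebra acts by $r\times r$ matrices over a commutative ring, and the polynomial
identities of such matrices annihilate the module. A Wronskian computation shows
that the ideal they generate cuts out at most $\Leaf$. This ideal is stable under
every derivation, which lets us pass to an ideal of $\A$.

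This replaces three ingredients of \cite{L1}: the analysis of simple quotients over
the formal Weyl algebra, the Etingof--Schedler finiteness theorem, and the analytic
study of $D$-modules on a covering of $\Leaf$. Apart from standard
facts about completions, we quote only Gabber's involutivity theorem.
Non-holonomic modules need an additional rescaling argument.

Several of our tools are borrowed. The decomposition is a version of those in
\cite{Ka} and in Losev's appendix to \cite{ES}. Completions along a leaf, with their
flat connections, are used in \cite{L2}. The codimension two argument goes back to
Vogan, \cite{V}, and Ginzburg, \cite{Gi}. A result close to Lemma \ref{Lem:Wr}
is in Kitagawa's paper \cite[Section 2.2]{Ki}. Our use of traces is modelled on
\cite{Ga} and \cite{ES}. The passage from simple modules to arbitrary ones
follows \cite{L1}.

Section \ref{S_compl} sets up the completions. Section \ref{S_hol} constructs the
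ideal and treats holonomic modules, and Section \ref{S_nonhol} treats the others.
The theorems are deduced in Section \ref{S_main}.

\section{Completions and decomposition}\label{S_compl}
\subsection{Conventions}\label{SS_conv}
A closed Poisson subvariety of $X$ is a union of leaves. In particular,
$\overline\Leaf\setminus\Leaf$ has codimension at least $2$ in $\overline\Leaf$.
Call a $C$-module $E$ {\it Poisson} if for each $c\in C$ it admits an operator $D$ with
$D(c'e)=\{c,c'\}e+c'De$. Its annihilator is then a Poisson ideal. So if $E$ is
finitely generated, its support is a union of leaves. An example is $\gr(\A/\I)$.

Let $\A_\hbar=\bigoplus_i\hbar^i\A_{\leqslant i}$ be the Rees algebra, with the
derivation $\eu=\hbar\,d/d\hbar$. We regard $\A$ as a subalgebra of
$\A_\hbar[\hbar^{-1}]$.

An element $f$ of an $\hbar$-torsion-free $\C[\hbar]$-algebra $\B$ is {\it almost
central} if $[f,\B]\subset\hbar^d\B$. It defines a derivation
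$\{f,\cdot\}:=\hbar^{-d}[f,\cdot]$. Such elements form a subalgebra $Z(\B)$ closed
under the bracket. For example, $\hbar^i\iota(c)\in Z(\A_\hbar)$ for $c\in C_i$.

\subsection{Completion along a leaf}
Fix a leaf $\Leaf$ of dimension $2m$ and a point $x\in\Leaf$. Let $\p\subset C$ be the
prime ideal of $\overline\Leaf$, and $O$ the local ring of $\Leaf$ at $x$. Let $\m$
be the kernel of the multiplication map $O\otimes C\to O$, and
$\M\subset O\otimes\A_\hbar$ the preimage of $\m(O\otimes A)$. Put
$$\widehat C=\varprojlim\,(O\otimes C)/\m^n,\qquad
\B=\varprojlim\,(O\otimes\A_\hbar)/\M^n.$$

The ideal $\M$ is generated by $\hbar$ and elements central modulo $\hbar$. In a
Noetherian ring, an ideal with a centralizing sequence of generators has the
Artin--Rees property, \cite[Section 4.2]{MR}. So completion is exact on finitely
generated modules, with the usual consequences: $\B$ is Noetherian and
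$\hbar$-torsion-free, its one-sided ideals are closed, and
$\B/\hbar\B=\widehat C\otimes_CA$ has center $\widehat C$. The closed subalgebra
$Z:=Z(\B)$ maps onto $\widehat C$. Derivations are continuous, because they map
$\M^n$ to $\M^{n-1}$.

Choose $c_1,\dots,c_{2m}\in C$ restricting to local coordinates on $\Leaf$ at $x$,
and set $t_i=1\otimes c_i-c_i|_\Leaf\otimes1$. Then
\begin{equation}\label{eq:jets}
\widehat C/\p\widehat C=O[[t_1,\dots,t_{2m}]].
\end{equation}
The derivations $-\partial/\partial c_i$ of $O$ give derivations $\xi_i$ of $\B$
that kill $\A_\hbar$ and satisfy $\xi_it_j=\delta_{ij}$ in $\widehat C$.
Elements of $C$ that do not vanish at $x$ are invertible in $\widehat C$.

\subsection{Decomposition}
Let $(\omega_{ij})$ be the standard symplectic matrix of size $2m$.

\begin{Lem}\label{Lem:Darboux}
\begin{enumerate}
\item There are $z_1,\dots,z_{2m}\in Z\cap\M\B$ with $\{z_i,z_j\}=\omega_{ij}$ and
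$\widehat C/\p\widehat C=O[[z]]$.
\item Let $\U\subset\B$ be their centralizer. Each $b\in\B$ has a unique expansion
$b=\sum_\alpha z^\alpha b_\alpha$ in ordered monomials, with $b_\alpha\in\U$. If $b$ lies in $Z$, or in
a two-sided ideal with $\hbar$-torsion-free quotient, then so do all $b_\alpha$.
\item The brackets $\{f,g\}$ with $f,g\in Z\cap\U$ generate an ideal of $\widehat C$
whose radical is $\p\widehat C$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Put $\n=Z\cap\M\B$ and $Z_k=\sum_{j\geqslant0}\hbar^j\n^{k-3j}$, where $\n^i=Z$ for
$i\leqslant0$. Then $\{Z_k,Z_l\}\subset Z_{k+l-2}$ and $\hbar Z_k\subset Z_{k+3}$,
so $\gr Z$ is commutative. The skew matrix $\{c_i,c_j\}|_\Leaf$ is invertible over
the local ring $O$. Hence suitable $O$-linear combinations $z_i$ of lifts of the
$t_j$ satisfy
$$e_{ij}:=\{z_i,z_j\}-\omega_{ij}\in Z_k$$
with $k=1$. Suppose this holds for some $k\geqslant1$. The operators
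$D_i=\{z_i,\cdot\}$ induce commuting locally nilpotent derivations of $\gr Z$ with
$D_iz_j=\omega_{ij}$. So $\gr Z$ is a polynomial ring in the $z_i$ over their common
kernel. By the Jacobi identity and the Poincar\'e lemma,
$e_{ij}\equiv D_if_j-D_jf_i\pmod{Z_{k+1}}$ for some $f_i\in Z_{k+1}$. Replacing
$z_i$ by $z_i-f_i$ increases $k$, and the process converges. It does not change
the images of the $z_i$ in $\widehat C$ modulo $\m^2$, so the last claim follows from
\eqref{eq:jets}.

(2) Let $\partial_i$ be the linear combinations of the $D_j$ with
$\partial_iz_j=\delta_{ij}$; they commute. The operator
$\pi_i=\sum_n(-z_i)^n\partial_i^n/n!$ projects $\B$ onto $\ker\partial_i$ and kills
$z_i\B$, and $b=\sum_nz_i^n\pi_i(\partial_i^nb)/n!$. Apply this for
$i=1,\dots,2m$ in turn. These operations preserve every closed subspace stable under the
$z_i$ and $\partial_i$.

(3) The images of $f,g\in Z\cap\U$ in $O[[z]]$ lie in $O$, so
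$\{f,g\}$ maps into $\p\widehat C$. Conversely, for any $f,g\in Z$ we have in $\widehat C$
$$\{f,g\}=\sum_{i,j}\omega_{ij}\,\partial_if\,\partial_jg+
\sum_{\alpha,\beta}z^{\alpha+\beta}\{f_\alpha,g_\beta\}.$$
So our ideal contains the minors of size $2m+1$ of the matrix of brackets of
generators of $C$. These minors cut out the union of the leaves of dimension
$\leqslant2m$, which agrees with $\overline\Leaf$ near $x$. Hence the ideal contains
a power of $\p$.
\end{proof}

The quotient $\A^\wedge$ of $\B$ by the maximal ideal of $O$ is the completion of
$\A_\hbar$ at $x$. It is again $\hbar$-torsion-free, and the lemma holds for it with $O$
replaced by $\C$. The centralizer $U\subset\A^\wedge$ of the $z_i$ is the image
of $\U$. This is the {\it slice algebra}.

\section{Holonomic modules}\label{S_hol}
\subsection{A Wronskian identity}
\begin{Lem}\label{Lem:Wr}
Let $f,g$ be almost central elements of an $\hbar$-torsion-free algebra that
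satisfies the polynomial identities of $\Mat_r(\C)$. Then $\{f,g\}$ is nilpotent
modulo $\hbar$.
\end{Lem}
\begin{proof}
Put $n=r^2$. Summing over the permutations of $\{0,\dots,n\}$, we have
$$\sum_\sigma\operatorname{sgn}(\sigma)\,(\ad f)^{\sigma(0)}(1)\cdot
(\ad f)^{\sigma(1)}(g)\cdots(\ad f)^{\sigma(n)}(g^n)=0.$$
Indeed, the sum is multilinear and alternating in the operators
$(\ad f)^0,\dots,(\ad f)^n$, and on $\Mat_r(\C)$ these are linearly dependent by
the Cayley--Hamilton theorem. Divide by $\hbar^{dn(n+1)/2}$ and reduce modulo
$\hbar$. With $D=\{f,\cdot\}$, the left side becomes the Wronskian
\[\det(D^ig^j)_{0\leqslant i,j\leqslant n}=1!\,2!\cdots n!\,(Dg)^{n(n+1)/2}.\qedhere\]
\end{proof}

\subsection{The ideal of identities}\label{SS_ideal}
Fix $r\geqslant1$. Let $\T\subset\B$ be the two-sided ideal generated by the values on
$\U$ of the polynomial identities of $\Mat_r(\C)$. In characteristic $0$ the multilinear
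identities suffice. Let $\Q$ be the quotient of $\B/\T$ by its $\hbar$-torsion, and put
$$\J=\ker\bigl(\A\to\Q[\hbar^{-1}]\bigr).$$

\begin{Prop}\label{Prop:ideal}
We have $\VA(\A/\J)\subset\overline\Leaf$.
\end{Prop}
\begin{proof}
Put $Q=\Q/\hbar\Q$. Lemma \ref{Lem:Wr}, applied to the image of $\U$ in $\Q$, and
Lemma \ref{Lem:Darboux}(3) show that a power of $\p$ annihilates $Q$. We will find a
good filtration on $\A/\J$ whose associated graded module embeds in $Q$.

{\it Step 1.} Every derivation $\delta$ of $\B$ preserves $\T$. Indeed, if $\Phi$ is
a multilinear identity and $u_1,\dots,u_n\in\U$, then
$$\delta\Phi(u_1,\dots,u_n)=\sum_{i,\alpha}z^\alpha\,
\Phi(u_1,\dots,(\delta u_i)_\alpha,\dots,u_n)\in\T.$$
Hence $\eu$ and the $\xi_j$ act on $\Q$ and $Q$. Define
$$F_i=\{a\in\A/\J\mid\hbar^ia\in\Q\},\qquad i\in\mathbb Z.$$
This is an exhaustive $\A$-module filtration. It is separated since
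$\bigcap_n\hbar^n\Q=0$. The map $a\mapsto\hbar^ia$ embeds $F_i/F_{i-1}$ in the
$i$-eigenspace of $\eu$ on $Q$. So $N:=\gr^F(\A/\J)$ is a $C$-submodule of $Q$, and
it is killed by all $\xi_j$.

{\it Step 2.} We show that the localization $N_\p$ has finite length. Write
$(t)=(t_1,\dots,t_{2m})$. If $s\in N\cap(t)^kQ$ with $k\geqslant1$, then
$$0=\sum_jt_j\xi_js\equiv ks\pmod{(t)^{k+1}Q}.$$
So $N\cap(t)Q\subset\bigcap_k(t)^kQ=0$, and $N$ embeds in $Q/(t)Q$. By
\eqref{eq:jets}, $\m$ acts nilpotently on $Q/(t)Q$. This module therefore has a
finite filtration by finite $O$-modules, on which $C$ acts through $C\to O$.
The claim follows.

{\it Step 3.} We show that $N$ is finitely generated. Let $\mathcal R$ be the image
of $\A_\hbar$ in $\Q$, and $N^k$ the image of $\Q\cap\hbar^{-k}\mathcal R$ in $Q$. The
$N^k$ form an increasing chain of finitely generated Poisson $C$-modules with union
$N$. The kernel of $N^k\to N^k_\p$ is Poisson as well, so it is supported on
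$\overline\Leaf\setminus\Leaf$. It is then killed by an element of $C$ that does not
vanish at $x$. Such an element is invertible on $Q$, so $N\subset N_\p$.

By Step 2, $N^k_\p=N_\p$ for some $k$. For $l>k$ the Poisson module $N^l/N^k$ is then
supported on $\overline\Leaf\setminus\Leaf$, which has codimension at least $2$.
Let $P\subset C$ be a polynomial algebra lifting a Noether normalization of $C/\p$.
We have shown that $N$ is torsion-free over $P$ and agrees with the finite
$P$-module $N^k$ at all primes of height $\leqslant1$. So $N$ lies in the double dual
of $N^k$ over $P$, which is finitely generated.

In particular, the grading of $N$ is bounded below. Since $F$ is separated,
$F_i=0$ for $i\ll0$. Thus $F$ is good, and
$\VA(\A/\J)=\operatorname{Supp}N\subset\overline\Leaf$.
\end{proof}

\subsection{Completion of a module}\label{SS_module}
We use Gabber's theorem, \cite[Theorem II]{Ga}, in the following form. Let $W$ be a
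$\C[\epsilon]$-algebra with $W/\epsilon W$ commutative and Noetherian, and $E$ a
finitely generated $W$-module. If $W$ and $E$ have no $\epsilon$-torsion, then the radical of
the annihilator of $E/\epsilon E$ in $W/\epsilon W$ is closed under the bracket induced by
$\epsilon^{-1}[\cdot,\cdot]$.

Let $M$ be a module with a good filtration, and $Y$ an irreducible component of $\VA(M)$.
From now on $\Leaf$ is the leaf containing the generic point of $Y$. We take for
$x\in Y\cap\Leaf$ a smooth point of $\VA(M)$ at which the $C$-module $\gr M$ is
Cohen--Macaulay. Such points form a dense open subset of $Y$. Let $M_\hbar$ be the
Rees module and $M^\wedge=\A^\wedge\otimes_{\A_\hbar}M_\hbar$. It has no $\hbar$-torsion, and
$M^\wedge/\hbar M^\wedge$ is the completion of $\gr M$ at $x$.

\begin{Lem}\label{Lem:free}
The variety $Y\cap\Leaf$ is coisotropic in $\Leaf$. Write $\dim Y=m+\ell$. There is a
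symplectic basis $q_1,\dots,q_m,p_1,\dots,p_m$ of $\sum_i\C z_i$ such that
$M^\wedge$ is free of finite rank over the closed subalgebra
$$\K=\C[[\hbar,q_1,\dots,q_m,p_1,\dots,p_\ell]]\subset\A^\wedge.$$
\end{Lem}
\begin{proof}
The $z_i$ restrict to formal coordinates on $\Leaf$. So $M^\wedge/\hbar M^\wedge$ is
finite over $\C[[z]]$, and its support is the germ of $Y$ in $\Leaf$. Gabber's theorem
for the subalgebra $\C[[\hbar^d,z]]\subset\A^\wedge$, with $\epsilon=\hbar^d$, shows
that this germ is coisotropic. Choose the basis so that $T_xY$ is given by
$p_{\ell+1}=\dots=p_m=0$. Then $q_1,\dots,q_m,p_1,\dots,p_\ell$ is a system of
parameters for the Cohen--Macaulay module $M^\wedge/\hbar M^\wedge$, which is
therefore free over $\K/\hbar\K$. A basis lifts to a basis of $M^\wedge$ over $\K$.
\end{proof}

Let $r$ be this rank, and form $\T$ and $\J$ with this $r$. Since $U$ commutes with
$\K$, it acts on $M^\wedge$ through a homomorphism
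$$\rho:U\to\operatorname{End}_\K(M^\wedge)=\Mat_r(\K^{opp}).$$

\begin{Cor}\label{Cor:hol}
If $M$ is holonomic, then $\J$ annihilates $M^\wedge[\hbar^{-1}]$.
\end{Cor}
\begin{proof}
Here $\ell=0$, so $\K$ is commutative and $\Mat_r(\K)$ satisfies the identities of
$\Mat_r(\C)$. Thus $\T M^\wedge=0$, and $M^\wedge$ is a $\Q$-module.
\end{proof}

A reader interested only in simple holonomic modules can now go to Section \ref{S_main}.

\section{Non-holonomic modules}\label{S_nonhol}
We keep the notation of Section \ref{SS_module}. For $\ell>0$, the algebra $\K$ is
commutative only modulo $\hbar^d$. The substitute for Corollary \ref{Cor:hol} is as follows.

\begin{Prop}\label{Prop:nonhol}
Any two-sided ideal $\I'\subset\A$ with $\J\I'=\I'$ annihilates $M^\wedge[\hbar^{-1}]$.
\end{Prop}

We will rescale $\rho$ so that the error $\hbar^d$ becomes negligible compared with
any fixed power of the image of $\hbar$.

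\subsection{A lemma on traces}
\begin{Lem}\label{Lem:trace}
Let $S$ be a Poisson algebra, $R$ a commutative $\C$-algebra, and
$\sigma:S\to\Mat_r(R)$ an algebra homomorphism with $\tr\sigma(\{f,g\})=0$ for all
$f,g$. Then every $\sigma(\{f,g\})$ is nilpotent.
\end{Lem}
\begin{proof}
By the Cayley--Hamilton theorem, nilpotency can be tested over the residue fields
of $R$. So let $R$ be an algebraically closed field, and extend the scalars of $S$ to $R$.
Then $\tr\sigma=\sum_in_i\chi_i$, with distinct characters $\chi_i$ and integers
$n_i>0$. For a given $i$, choose $e$ congruent to $1$ modulo $(\ker\chi_i)^2$ and to
$0$ modulo $(\ker\chi_j)^2$ for $j\neq i$. Then
$0=\tr\sigma(\{ef,g\})=n_i\chi_i(\{f,g\})$.
\end{proof}

\subsection{Weights and valuations}
Let $S$ be the image of $Z(U)$ in $U/\hbar U$. By Lemma \ref{Lem:Darboux}(2), $S$ and
$U/\hbar U$ are the quotients by $(z)$ of the completions of $C$ and $A$ at $x$. So $S$ is a
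complete local Noetherian ring and $U/\hbar U$ is finite over it. By Lemma
\ref{Lem:Darboux}(3), the maximal ideal $\m_S$ is the radical of the ideal generated by
$\{S,S\}$. The algebra $U$ is Noetherian and complete with respect to the preimage
$\M_U$ of $\m_S(U/\hbar U)$, and its ideals are closed.

The constant term $\theta(u):=(\eu\,u)_0$ defines a derivation of $U$ with
$\theta\hbar=\hbar$. Such a derivation preserves $Z(U)$ and the ideal generated
by $\{S,S\}$, hence also $\m_S$. So $\theta$ acts on the finite dimensional algebras
$U/\M_U^n$. Fix a $\QQ$-linear projection $\C\to\QQ$, and group the generalized
eigenspaces by the projection of the eigenvalue. We obtain a decomposition
$$U=\prod_{w\in\QQ}U^w,\qquad U^wU^{w'}\subset U^{w+w'},\qquad\hbar\in U^1,$$
which is inherited by all closed $\theta$-stable subspaces. Choose finitely many
$y_i\in Z(U)\cap U^{w_i}$ whose images generate $\m_S$, and finitely many homogeneous
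$e_k$ generating $U/\hbar U$ over $S$. Each element of $U^w$ is a series, with complex
coefficients, in the ordered monomials $\hbar^jy^\alpha e_k$ of weight $w$.

Let $\D$ be the completed skew field of fractions of the Noetherian domain
$\K^{opp}$, with its $\hbar$-adic valuation $v$. Let $\Val$ be the valuation ring of
$\bigcup_n\D[\hbar^{1/n}]$. Since $\K/\hbar^d\K$ is commutative, so is $\Val/\hbar^d\Val$.
For a matrix $a$, let $v(a)$ be the least valuation of an entry, and put
$$s(a)=\lim_nv(a^n)/n=\sup_nv(a^n)/n.$$
This number, possibly $+\infty$, is invariant under conjugation. The $y_i$ vanish
on the germ of $\Leaf$, so they act nilpotently on $M^\wedge/\hbar M^\wedge$. Hence
$\rho$ is continuous and $s(\rho(y_i))>0$.

\subsection{Proof of Proposition \ref{Prop:nonhol}}
{\it Step 1.} Let $\lambda_0>0$ be the minimum of $1$ and of the numbers
$s(\rho(y_i))/w_i$ with $w_i>0$. For rational $\lambda\in(0,\lambda_0)$, put
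$$\rho_\lambda\Bigl(\sum_wu_w\Bigr)=\sum_w\hbar^{-\lambda w}\rho(u_w),\qquad u_w\in U^w.$$
We have $\rho_\lambda(\hbar)=\hbar^{1-\lambda}$ and
$s(\rho_\lambda(y_i))=s(\rho(y_i))-\lambda w_i>0$. So the values on the monomials
$\hbar^jy^\alpha e_k$ tend to $0$ as $j+|\alpha|\to\infty$. The weights have a common
denominator. Therefore the sum converges uniformly in some $\Mat_r(\D[\hbar^{1/n}])$,
and defines a continuous $\C$-algebra homomorphism with bounded image. A bounded
subring preserves a lattice, so after conjugation we may assume that
$\rho_\lambda(U)\subset\Mat_r(\Val)$.

{\it Step 2.} We claim that $\lambda_0=1$. Otherwise, for some $y=y_i$, we have
$s(\rho_\lambda(y))\to0$ as $\lambda\to\lambda_0$. Fix a positive rational
$\delta\leqslant\min(1-\lambda_0,\lambda_0/2)$, and let $\lambda$ range over the rationals in
$(\lambda_0/2,\lambda_0)$. As $\rho_\lambda(\hbar)\in\hbar^\delta\Val$, we get
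homomorphisms $\sigma_\lambda:S\to\Mat_r(\Val/\hbar^\delta\Val)$. For $f,g\in Z(U)$,
$$\hbar^{(1-\lambda)d}\tr\rho_\lambda(\{f,g\})=
\tr[\rho_\lambda(f),\rho_\lambda(g)]\in\hbar^d\Val.$$
Since $\lambda d\geqslant\delta$, this gives $\tr\sigma_\lambda(\{f,g\})=0$. Apply Lemma
\ref{Lem:trace} to the product of all $\sigma_\lambda$, with
$R=\prod_\lambda\Val/\hbar^\delta\Val$. A power of $y$ lies in the ideal of $S$ generated
by brackets, so there is an $n$ with $\sigma_\lambda(y)^n=0$ for all $\lambda$. Then
$s(\rho_\lambda(y))\geqslant\delta/n$ for all $\lambda$, a contradiction.

{\it Step 3.} Let $\I'^\wedge\subset\A^\wedge$ be the completion of the Rees ideal of
$\I'$, and put $E=\I'^\wedge\cap U$. By Lemma \ref{Lem:Darboux}(2), $\I'^\wedge$ consists of
the series with coefficients in $E$. In particular, $E$ is $\theta$-stable, and it
is enough to prove $\rho(E)=0$.

Let $T\subset U$ be the ideal generated by the values of the identities of
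$\Mat_r(\C)$. As $U$ is Noetherian, both $T\A^\wedge$ and $\A^\wedge T$ consist of the series
with coefficients in $T$. So $T\A^\wedge$ is the image of $\T$. The equality $\I'=\J\I'$ and finite
generation now give $\hbar^n\I'^\wedge\subset T\I'^\wedge$ for some $n$. Taking
constant terms, we get
$$\hbar^nE\subset TE.$$
By Step 2 we can choose $\lambda$ with $n(1-\lambda)<d$. Since $\Val/\hbar^d\Val$ is
commutative, $\rho_\lambda(T)\subset\hbar^d\Mat_r(\Val)$. Hence the infimum
$\mu\geqslant0$ of $v$ on $\rho_\lambda(E)$ satisfies
$n(1-\lambda)+\mu\geqslant d+\mu$. This forces $\mu=\infty$. So $\rho$ kills the
homogeneous elements of $E$, and by continuity it kills $E$.\qed

\section{Bernstein inequality}\label{S_main}
\subsection{Proof of main results}
\begin{proof}[Proof of Theorem \ref{Thm:ineq}]
(1) Take any component $Y$ of $\VA(M)$, with $\Leaf$ and $\J$ as in Section
\ref{SS_module}. The image of $M$ generates the nonzero module
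$M^\wedge[\hbar^{-1}]$ over $\A^\wedge[\hbar^{-1}]$, so the simple module $M$ embeds in it. If $M$ is holonomic,
Corollary \ref{Cor:hol} gives $\J\subset\I$. If the bimodule $\A$ has finite length, then
$\J^{n+1}=\J^n$ for some $n$. Proposition \ref{Prop:nonhol} gives $\J^nM=0$, and
again $\J\subset\I$, as $M$ is simple.

By Proposition \ref{Prop:ideal}, $Y\subset\VA(\A/\I)\subset\overline\Leaf$. The middle
term is a closed union of leaves, so it equals $\overline\Leaf$. In particular, $\Leaf$ is
the same for all $Y$. Lemma \ref{Lem:free} gives the remaining claims.

(2) The ideals $\I'$ with $\dim\VA(\A/\I')\leqslant2n$ are closed under products.
By the finite length assumption there is a smallest one, $\I_n$, and
$\I_n^2=\I_n$. We claim that $\I_nM=0$ whenever $\dim\VA(M)\leqslant n$. If not,
$\I_nM$ has a simple quotient, which is killed by $\I_n$ according to (1). This
contradicts $\I_n^2M=\I_nM$.
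\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:eq}]
In (1), Theorem \ref{Thm:ineq} shows that each component of $\VA(M)$ is the closure
of a lagrangian subvariety of $\Leaf$.

We prove (2) by induction on $n=\dim\VA(M)$, with the convention $\I_{-1}=\A$.
Let $M_1\supset M_2\supset\dots$ be submodules. The multiplicities of $\gr M_i$ along the
$n$-dimensional components of $\VA(M)$ stabilize, say from $i=k$ on. Then
$\dim\VA(M_k/M_i)<n$, so $M_i\supset\I_{n-1}M_k$ for all $i\geqslant k$. The holonomic
module $M_k/\I_{n-1}M_k$ is supported on leaves of dimension $\leqslant2n-2$. So it is zero
or has associated variety of dimension $<n$, and it has finite length by induction. Hence the chain
stabilizes, and the Noetherian module $M$ has finite length.

Finally, $\VA(M)$ is isotropic and lies in the union of leaves $\VA(\A/\I)$, so
$2\dim\VA(M)\leqslant\dim\VA(\A/\I)$. The opposite inequality is Theorem
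\ref{Thm:ineq}(2).
\end{proof}

\subsection{An example with infinitely many leaves}\label{SS_example}
Let $W$ be the first Weyl algebra and $\A=W\otimes W^{opp}$. Give degree $1$ to the
generators of the first factor and degree $2$ to those of the second, and take $d=2$.
The bracket on $X=\C^2\times\C^2$ is symplectic on the first factor and zero on
the second. The module $M=W$ is simple and faithful. Yet $\VA(M)$ is the simply
connected leaf $\C^2\times\{0\}$, while $\VA(\A/\I)=X$. In the notation of Section
\ref{S_nonhol}, $\lambda_0=1/2$.

This example bears on \cite[Lemma 3.3(3)]{L1}, on which the proof of
\cite[Theorem 1.1]{L1} rests. That lemma asserts, for simple $M$, that every nonzero
quotient of $M^\wedge[\hbar^{-1}]$ over the formal Weyl algebra has the same
support as $M^\wedge$. Its proof does not use that the number of leaves is finite,
so it would apply here. But here $M^\wedge=\C[[\hbar,q,p]]$ is the regular module, which
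has quotients with lagrangian support. The proof considers
$M^\wedge[\hbar^{-1}]/JM^\wedge[\hbar^{-1}]$ for a left ideal $J$ of the Weyl algebra
and needs it to be nonzero. In the example it vanishes for every $J\neq0$.

For holonomic modules the lemma follows from Gabber's theorem, so this objection
concerns only non-holonomic ones. The example does not contradict the statement of
\cite[Theorem 1.1]{L1}. We do not know whether that statement holds in the case
left out of Theorem \ref{Thm:ineq}.

\end{document}
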